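\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{MainThm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mydef}[1]{{\bf #1}}
\newcommand{\init}{{\tt in}}
\newcommand{\rk}{{\tt rk}}
\newcommand{\len}{{\tt len}}
\newcommand{\val}{{\tt val}}
\newcommand{\bpd}{{\sf BPD}}
\newcommand{\BB}{\mathfrak B}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\id}{{\rm id}}

\begin{document}
\pagestyle{plain}

\title{Diagonal Gr\"obner degenerations of matrix Schubert varieties satisfy Murphy's law}
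\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutson and Miller (2005) showed that the anti-diagonal initial ideal of a matrix Schubert variety is the Stanley--Reisner ideal of a ball or a sphere. Klein and Weigandt (2021) described the components of diagonal degenerations by bumpless pipe dreams and asked for the corresponding Gr\"obner bases and embedded primes.

We prove that diagonal degenerations are universal. Every pure simplicial complex, with arbitrary positive multiplicities on its facets, is a link in the diagonal initial complex of almost every matrix Schubert variety. It follows that, for almost every permutation, every diagonal initial ideal has embedded primes. We also show that recognizing a minimal prime is NP-complete, that recognizing an embedded prime is NP-hard, and that all diagonal Gr\"obner bases can be exponentially large even for complete intersections.
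\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \mydef{matrix Schubert variety} $X_w$ of a permutation $w\in S_n$ consists of the $n\times n$ matrices whose northwest submatrices have ranks bounded by those of the permutation matrix of $w$. Fulton \cite{Ful92} showed that the minors expressing these conditions generate a prime ideal $I_w$. Knutson and Miller \cite{KM05} computed the initial ideal of $I_w$ under \emph{anti-diagonal} term orders. It is squarefree, its minimal primes are indexed by pipe dreams, and every link in its Stanley--Reisner complex is a ball or a sphere \cite{KM04}.

Much work has gone into finding a corresponding theory for \emph{diagonal} term orders. Knutson, Miller, and Yong \cite{KMY09} found one for vexillary permutations. Hamaker, Pechenik, and Weigandt \cite{HPW} and Klein \cite{Kle} gave diagonal Gr\"obner bases for larger families. For arbitrary $w$, it was conjectured in \cite{HPW} that the components of a diagonal degeneration, counted with multiplicity, are indexed by the \emph{bumpless pipe dreams} of Lam, Lee, and Shimozono \cite{LLS21}. Klein and Weigandt \cite{KW} proved this for a family of lexicographic term orders.

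Their theorem lists the components but does not say how they can meet. Klein and Weigandt observed by computer that two diagonal initial ideals of $I_{2143675}$ have embedded primes. They asked for a description of the diagonal Gr\"obner bases of $I_w$, and for the permutations whose initial ideals have embedded primes under some, or under every, diagonal term order \cite[Problems~7.1 and~7.2]{KW}.

We show that the components can meet in any way at all. The \mydef{initial complex} of an ideal is the Stanley--Reisner complex of the radical of its initial ideal. We weight each facet by the multiplicity of the corresponding component. In general, a \mydef{weighted complex} is a finite pure simplicial complex with a positive integer attached to each facet. Links inherit weights. A property holds for \mydef{almost every} permutation if the proportion of $S_n$ having it tends to $1$ as $n\to\infty$.

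\begin{MainThm}
Let $\Gamma$ be a weighted complex. Say that $\Gamma$ \mydef{occurs} in $w$ if, over every field and for every diagonal term order, $\Gamma$ is isomorphic to the link of a face of the weighted initial complex of $I_w$.
\begin{enumerate}
\item $\Gamma$ occurs in a $321$-avoiding permutation with three descents.
\item $\Gamma$ occurs in almost every permutation.
\item The underlying complex of $\Gamma$, with some choice of weights, occurs in a permutation $w$ for which $I_w$ is a complete intersection of leading principal minors.
\end{enumerate}
\end{MainThm}

Initial complexes of prime ideals are always pure \cite{KS95}, so (1) describes exactly which weighted complexes occur. It is an instance of Murphy's law in the spirit of Vakil \cite{Vak06}. For example, taking $\Gamma$ to triangulate the real projective plane shows that the Cohen--Macaulay locus of the reduced initial scheme depends on the characteristic for almost every $w$.

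We prove a more precise form of (1), in which $n$ is polynomial in the size of a description of $\Gamma$ by linear equations (Theorem~\ref{thm:factors}). The idea is to use the transition equations to turn a sparse set of cells into a sequence of operators on Schur functions. These operators multiply by a Schur function or delete a box of prescribed content. A convexity argument then confines the computation to extremal Littlewood--Richardson coefficients, all equal to $1$, which we arrange to count three-dimensional matchings.

Section~\ref{sec:consequences} gives the consequences for the problems of \cite{KW}. For each $e\geq 2$ and almost every $w$, every diagonal initial ideal of $I_w$ has an embedded prime of height $\ell(w)+e$. This answers both parts of \cite[Problem~7.2]{KW} asymptotically. The nonreduced locus can locally be any union of coordinate subspaces (Corollary~\ref{cor:embedded}). Concerning \cite[Problem~7.1]{KW}, we show that it is NP-complete to decide whether a given set of $\ell(w)$ variables meets every leading term (Corollary~\ref{cor:NP}). We also exhibit complete intersections of $m+2$ minors all of whose diagonal Gr\"obner bases have at least $2^m$ elements (Proposition~\ref{prop:exponential}). We do not classify the individual permutations whose initial ideals have embedded primes.

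\section{Background and preliminaries}

Let $\kappa$ be a field, let $Z=(z_{i,j})$ be a generic $n\times n$ matrix, and let $R=\kappa[Z]$. For a set $D$ of cells of $[n]\times[n]$, write $z^D=\prod_{(i,j)\in D}z_{i,j}$ and $I_D=(z_{i,j}:(i,j)\in D)$.

\subsection{Matrix Schubert varieties}

For $w\in S_n$, put $\rk_w(a,b)=\#\{i\leq a:w(i)\leq b\}$. The ideal $I_w$ is generated by the minors of size $\rk_w(a,b)+1$ in $Z_{[a],[b]}$, where $(a,b)$ runs through the \mydef{Rothe diagram}
\[
D(w)=\{(i,j):w(i)>j \text{ and } w^{-1}(j)>i\}.
\]
It contains the corresponding minors for all other $(a,b)$ as well, and it is prime of height $\ell(w)=\#D(w)$ \cite{Ful92}. The ring $R/I_w$ is normal, because Schubert varieties are normal \cite{RR85} and such local properties pass to matrix Schubert varieties \cite[Theorem~2.4.3]{KM05}. A term order is \mydef{diagonal} if it selects the main diagonal term of every minor of $Z$.

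We will use the standard flat family attached to a homogeneous prime $I\subseteq R$ and an integer weight vector $\omega$ \cite[Theorem~15.17]{Eis95}. Homogenizing $I$ with respect to $\omega$ gives a domain $\mathcal A=R[t]/\widetilde I$ with
\begin{equation}\label{eq:family}
\mathcal A/t\mathcal A=R/\init_\omega(I)\qquad\text{and}\qquad \mathcal A[t^{-1}]\cong (R/I)[t,t^{-1}].
\end{equation}
The fiber over $t\neq 0$ consists of the matrices $(t^{\omega_{i,j}}M_{i,j})$ with $M\in V(I)$. On any finite set of polynomials, a term order selects the same initial terms as some $\omega$.

\subsection{Bumpless pipe dreams and transition equations}

Let $\bpd(w)$ be the set of reduced bumpless pipe dreams of $w$ \cite{LLS21}. Each $\mathcal B\in\bpd(w)$ is a tiling of $[n]\times[n]$ with $\ell(w)$ blank tiles, and $D(\mathcal B)$ denotes the set of these. Define
\[
\BB_w=\sum_{\mathcal B\in\bpd(w)}z^{D(\mathcal B)}\in\ZZ[Z].
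\]
We need only three facts about these tilings. First, substituting $z_{i,j}=x_i-y_j$ in $\BB_w$ gives the double Schubert polynomial $\Sch_w(\mathbf x,\mathbf y)$ \cite[Theorem~5.13]{LLS21}. Second, every element of $\bpd(w)$ arises by droop moves from one tiling with blank set $D(w)$ \cite[Proposition~5.3]{LLS21}. A droop moves blank tiles weakly northwest and moves at least one of them. The third fact is the transition recurrence.

A \mydef{lower outside corner} of $D(w)$ is a maximally southeast cell of $D(w)$. Let $H(w)$ be the smallest Young diagram containing $D(w)$, and let $t_{i,j}$ denote a transposition.

\begin{lemma}[{\cite[Lemmas~3.6 and~5.5]{KW}; see also \cite{Wei21}}]\label{lem:transition}
Let $(a,b)$ be a lower outside corner of $D(w)$. Put $v=wt_{a,w^{-1}(b)}$ and $\Phi=\{vt_{i,a}:i<a,\ \ell(vt_{i,a})=\ell(w)\}$. Then
\[
\BB_w=z_{a,b}\BB_v+\sum_{u\in\Phi}\BB_u,
\]
and $H(u)\subsetneq H(w)$ for all $u\in\Phi\cup\{v\}$.
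\end{lemma}

In particular, $\BB_w$ is unchanged by the inclusion $S_n\subset S_{n+1}$. We enlarge $n$ whenever it is convenient.

\subsection{Partitions and Grassmannian permutations}

We identify a partition $\mu$ with its Young diagram and write $\len(\mu)$ for its number of nonzero parts. The \mydef{content} of the box $(i,j)$ is $j-i$. For $r\geq\len(\mu)$, let $g(\mu,r)$ be the Grassmannian permutation of shape $\mu$ with descent at $r$. It fixes everything outside its \mydef{support} $[r-\len(\mu)+1,\,r+\mu_1]$. Its double Schubert polynomial is the factorial Schur polynomial (see \cite{KMY09})
\begin{equation}\label{eq:factorial}
\Sch_{g(\mu,r)}(\mathbf x,\mathbf y)=\sum_T\prod_{(i,j)\in\mu}\bigl(x_{T(i,j)}-y_{T(i,j)+j-i}\bigr),
\end{equation}
where $T$ runs over semistandard tableaux of shape $\mu$ with entries in $[r]$. If $u\in S_p$ and $u'$ fixes $1,\ldots,p$, then the pipe dream formula gives
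\begin{equation}\label{eq:product}
\Sch_{uu'}(\mathbf x,\mathbf y)=\Sch_u(\mathbf x,\mathbf y)\,\Sch_{u'}(\mathbf x,\mathbf y).
\end{equation}

Write $s_\mu$ for a Schur function and $\langle f,s_\mu\rangle$ for the coefficient of $s_\mu$ in $f$.

\begin{lemma}\label{lem:dominance}
If $\langle s_\rho s_\alpha,s_\mu\rangle\neq0$, then $\rho\subseteq\mu$, and $\alpha$ dominates the partition formed by the row lengths of $\mu/\rho$. If $\rho\subseteq \mu$ and these row lengths form $\alpha$, then $\langle s_\rho s_\alpha,s_\mu\rangle=1$.
\end{lemma}

\begin{proof}
Dominance and nonvanishing are \cite[Proposition~3.1]{McN08}. The coefficient is at most $1$ because $s_{\mu/\rho}$ is a summand of the product of the one-row Schur functions of its rows, and this product contains $s_\alpha$ once.
\end{proof}

\section{Diagonal term orders and initial complexes}

Let $\Delta_w$ be the weighted complex whose facets are the complements of the sets $D(\mathcal B)$ for $\mathcal B\in\bpd(w)$. The weight of the complement of $D$ is the coefficient of $z^D$ in $\BB_w$. By \cite[Theorem~5.7]{KW}, $\Delta_w$ is the weighted initial complex of $I_w$ for certain diagonal term orders. We need the same statement for all diagonal term orders, as predicted by \cite[Conjecture~1.2]{HPW}, and we deduce it here from \cite{KW}. A reader interested only in the term orders of \cite{KW} may skip to Equation~\eqref{eq:link}.

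Call $\omega\in\mathbb Q^{n\times n}$ \mydef{supermodular} if $\omega_{i,j}+\omega_{i',j'}>\omega_{i,j'}+\omega_{i',j}$ whenever $i<i'$ and $j<j'$.

\begin{lemma}\label{lem:valuation}
Let $\kappa$ be algebraically closed, let $K=\kappa((s))$, and let $\omega$ be integral and supermodular. Suppose that $M\in X_w(K)$ is invertible and that $\val(M_{i,j})\geq-\omega_{i,j}$ for all $i,j$. Then at least $\ell(w)$ of these inequalities are strict.
\end{lemma}

\begin{proof}
Call $S\subseteq[n]$ a \emph{basis} of a subspace $G$ if $\#S=\dim G$ and no nonzero vector of $G$ vanishes on $S$. For sets of equal size, write $S'\leq S$ if $\#(S'\cap[m])\geq\#(S\cap[m])$ for all $m$.

Consider a flag $E_1\subset\cdots\subset E_k$ with $\dim E_h=h$. Its \emph{left pivots} $u=(u_1,\ldots,u_k)$ are defined by requiring that $\{u_1,\ldots,u_h\}$ be the set of positions of first nonzero entries of vectors in $E_h$. This set is the least basis of $E_h$. The \emph{right pivots} are defined using last nonzero entries. Put
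\[
\ell(u)=\sum_h\#\bigl\{j<u_h:j\notin\{u_1,\ldots,u_{h-1}\}\bigr\}.
\]
We use two standard facts. If $\{u'_1,\ldots,u'_h\}\leq\{u_1,\ldots,u_h\}$ for all $h$, then $\ell(u')\leq\ell(u)$, since this relation is Bruhat order. The flags with left pivots $u$ and right pivots $u'$, if there are any, form an open Richardson variety of dimension $\ell(u')-\ell(u)$ \cite{Ric92}.

For $G\subseteq K^n$, let $G^{(i)}\subseteq\kappa^n$ be obtained by multiplying the $j$th coordinate by $s^{\omega_{i,j}}$ for each $j$, intersecting with $\kappa[[s]]^n$, and setting $s=0$. Then $\dim G^{(i)}=\dim G$. If $S$ is a basis of $G^{(i)}$ and $0\neq g\in G$, the minimum of $\val(g_j)+\omega_{i,j}$ is attained at some $j\in S$. In particular, $S$ is a basis of $G$.

We claim that $S'\leq S$ for every basis $S$ of $G^{(i-1)}$ and every basis $S'$ of $G^{(i)}$. Otherwise, for some $m$, the set $(S'\cap[m])\cup(S\setminus[m])$ has fewer than $\dim G$ elements, so some $0\neq g\in G$ vanishes on it. The minimum for $i-1$ is then attained at some $j\leq m$, and the minimum for $i$ at some $j'>m$. Adding the two resulting inequalities gives $\omega_{i-1,j}+\omega_{i,j'}\leq\omega_{i-1,j'}+\omega_{i,j}$, a contradiction.

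Let $F_h$ be the span of the first $h$ rows of $M$, and let $d_i$ be the number of strict inequalities in row $i$. Let $a_i=\ell(u)$, where $u=(u_1,\ldots,u_i)$ lists the left pivots of $F_1^{(i)}\subset\cdots\subset F_i^{(i)}$, and put $a_0=0$. We show that $a_i\leq a_{i-1}+d_i$.

The flag $F_1^{(i)}\subset\cdots\subset F_{i-1}^{(i)}$ has left pivots $\bar u=(u_1,\ldots,u_{i-1})$. Let $u'$ list its right pivots. By the claim, $\ell(u')\leq a_{i-1}$. Let $Y$ be the set of $j\notin\{u_1,\ldots,u_{i-1}\}$ for which the $j$th coordinate is not identically zero on $F_{i-1}^{(i)}$. Rescaling the coordinates in $Y$ preserves all pivots, and distinct rescalings give distinct reduced row echelon forms of $F_{i-1}^{(i)}$. Hence
\[
\#Y\leq\ell(u')-\ell(\bar u)\leq a_{i-1}-\ell(\bar u).
\]
Now take $j<u_i$ outside $Y\cup\{u_1,\ldots,u_{i-1}\}$. The space $F_i^{(i)}$ is spanned by $F_{i-1}^{(i)}$ and a vector whose first nonzero entry is at $u_i$, so its $j$th coordinate vanishes. It contains the reduction of the rescaled $i$th row of $M$, so the inequality at $(i,j)$ is strict. Thus $a_i\leq\ell(\bar u)+\#Y+d_i\leq a_{i-1}+d_i$.

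Finally, the left pivots of $F_1\subset\cdots\subset F_n$ form a permutation $w'$ whose rank function records the northwest ranks of $M$. So $w'\geq w$ in Bruhat order. As left pivots give least bases, $\ell(w)\leq\ell(w')\leq a_n\leq\sum_i d_i$.
\end{proof}

\begin{proposition}\label{prop:allorders}
Over every field and for every diagonal term order, the weighted initial complex of $I_w$ is $\Delta_w$.
\end{proposition}

\begin{proof}
We may assume that $\kappa$ is algebraically closed. Let $\omega$ be integral and supermodular. In the irreducible family \eqref{eq:family}, any closed point with $t=0$ lies on a curve meeting the open set where $t\neq0$ and $M$ is invertible. Normalize and complete this curve, and apply Lemma~\ref{lem:valuation} to $\val(t)\,\omega$. We find that every point of $V(\init_\omega(I_w))$ has at least $\ell(w)$ zero entries. This set has pure codimension $\ell(w)$, so its components are coordinate subspaces.

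Initial cycles are additive over components \cite[Lemma~5.2]{KW}, and coordinate subspaces are fixed by every Gr\"obner degeneration. Therefore, for any $\omega'$ and small $\epsilon>0$, the ideal
\[
\init_{\omega+\epsilon\omega'}(I_w)=\init_{\omega'}(\init_\omega(I_w))
\]
has the same minimal primes and multiplicities as $\init_\omega(I_w)$. (The displayed equality is \cite[Proposition~1.13]{Stu96}.) A segment joining two supermodular weights stays in the supermodular cone, and the Gr\"obner fan cuts it into finitely many intervals with rational endpoints. So the minimal primes and multiplicities are the same for all supermodular weights. Every diagonal term order agrees with such a weight on a Gr\"obner basis of $I_w$, as we see by including the $2\times2$ minors among the polynomials to be matched. Now apply \cite[Theorem~5.7]{KW}.
\end{proof}

For a set of cells $V$, let $\BB_w|_V$ be obtained from $\BB_w$ by setting the variables outside $V$ to zero. Let $\Gamma$ be a weighted complex with weights $m(F)$, whose vertices lie in a set of cells $E$. If $V=C\sqcup E$ and
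\begin{equation}\label{eq:link}
\BB_w|_V=z^C\sum_{F\text{ a facet of }\Gamma}m(F)\,z^{E\setminus F},
\end{equation}
then $\Gamma$ is the link of the complement of $V$ in $\Delta_w$. By Proposition~\ref{prop:allorders}, $\Gamma$ occurs in $w$. Our task is therefore to produce identities of the form \eqref{eq:link}.

\section{Bumpless pipe dreams and Schur functions}

The substitution $z_{i,j}=x_i-y_j$ loses information, but it is injective on polynomials in the variables of a single row. This lets us lift identities from $\Sch_w$ to $\BB_w$. Part (ii) of the next lemma is a form of Lascoux and Sch\"utzenberger's computation of Littlewood--Richardson coefficients by transition \cite{LS85}; compare \cite[Section~5]{LLS21}.

\begin{lemma}\label{lem:rules}
Let $u\in S_p$.
\begin{enumerate}
\item[(i)] Suppose that $u=\id$ or that $r-1-\len(\mu)\geq p$. Then
\[
\BB_{u\,g(\mu,r)}=\sum_\nu\Bigl(\prod_{(i,j)\in\mu/\nu}z_{r,\,r+j-i}\Bigr)\BB_{u\,g(\nu,r-1)},
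\]
summed over all $\nu$ such that $\len(\nu)\leq r-1$ and $\mu/\nu$ is a horizontal strip.
\item[(ii)] Let $w=u\,g(\alpha^1,k_1)\cdots g(\alpha^q,k_q)$, where all $k_i\geq r$ and the Grassmannian factors have disjoint supports. Suppose that $u=\id$, or else that these supports avoid $[p]$ and $r-\sum_i\len(\alpha^i)\geq p$. Then
\[
\BB_w|_{[r]\times[n]}=\sum_{\len(\nu)\leq r}\langle s_{\alpha^1}\cdots s_{\alpha^q},s_\nu\rangle\,\BB_{u\,g(\nu,r)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_r$ be the set of permutations whose Rothe diagrams lie in the first $r$ rows. If $w\in W_r\setminus W_{r-1}$, the last cell in row $r$ of $D(w)$ is a lower outside corner. Repeated use of Lemma~\ref{lem:transition} thus gives, for $w\in W_r$,
\begin{equation}\label{eq:row}
\BB_w=\sum_{v\in W_{r-1}}M_{w,v}\BB_v,
\end{equation}
where $M_{w,v}$ involves only variables from row $r$. The polynomials $\Sch_v(\mathbf x,\mathbf y)$ with $v\in W_{r-1}$ are linearly independent over $\ZZ[x_r,\mathbf y]$, because their top-degree parts in $x_1,\ldots,x_{r-1}$ are distinct single Schubert polynomials. Since $z_{r,j}\mapsto x_r-y_j$ is injective on polynomials in row $r$, the $M_{w,v}$ are determined by $\Sch_w(\mathbf x,\mathbf y)$. We read them off from \eqref{eq:product} and \eqref{eq:factorial} by separating the entries equal to $r$. This proves (i).

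For (ii), apply \eqref{eq:row} to each row below row $r$ and set the variables of those rows to zero. This gives $\BB_w|_{[r]\times[n]}=\sum_{v\in W_r}m_v\BB_v$ with integers $m_v$. Substituting $z_{i,j}=x_i$ yields
\[
\sum_v m_v\Sch_v(\mathbf x)=\Sch_u(\mathbf x)\prod_i s_{\alpha^i}(x_1,\ldots,x_r).
\]
Expand the product in Schur polynomials and apply \eqref{eq:product} to identify the $m_v$.
\end{proof}

\begin{example}
The permutation $1342$ is $g((1,1),3)$. Part (i) gives
\[
\BB_{1342}=\BB_{231}+z_{3,2}\BB_{132}=z_{1,1}z_{2,1}+z_{3,2}(z_{1,1}+z_{2,2}).
\]
\end{example}

For an integer $\gamma>0$, let $\partial_\gamma$ be the linear operator that sends $s_\mu$ to $s_\nu$ if $\mu/\nu$ is a single box of content $\gamma$, and to $0$ if there is no such $\nu$. Given a sequence $\gamma_1,\ldots,\gamma_K$ and a set $A=\{i_1<\cdots<i_k\}\subseteq[K]$, put $\partial_A=\partial_{\gamma_{i_k}}\cdots\partial_{\gamma_{i_1}}$.

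\begin{proposition}\label{prop:transfer}
Let $f=\prod_i s_{\alpha^i}$ and $h=\prod_j s_{\beta^j}$, let $\gamma_1,\ldots,\gamma_K$ be positive integers, and let $\lambda$ be a partition. There are a permutation $w\in S_n$ and distinct cells $e_1,\ldots,e_K\notin\lambda$ such that
\begin{equation}\label{eq:transfer}
\BB_w|_{\lambda\cup\{e_1,\ldots,e_K\}}=\sum_{A\subseteq[K]}\ \sum_{\theta\subseteq\lambda}\langle h\cdot\partial_Af,\,s_\theta\rangle\,Q_\theta\prod_{i\in A}z_{e_i}
\end{equation}
for some polynomials $Q_\theta$ with $Q_\lambda=z^\lambda$. Here $w$ is a product of Grassmannian permutations of shapes $\alpha^i$ and $\beta^j$ with disjoint supports. It can be constructed, together with the $e_i$, in time polynomial in the size of the data written in unary.
\end{proposition}

\begin{proof}
Put $r_0=\len(\lambda)$. Choose $k_j\geq r_0$ so that the $g(\beta^j,k_j)$ have disjoint supports. Let $u$ be their product, and choose $p\geq r_0$ with $u\in S_p$. Put $r_1=p+\sum_i\len(\alpha^i)$ and $r_2=r_1+K$. Choose $k'_i\geq r_2$ so that the $g(\alpha^i,k'_i)$ have disjoint supports, and let $w=u\prod_i g(\alpha^i,k'_i)$. Let $e_i=(r,r+\gamma_i)$ with $r=r_2+1-i$. All these integers can be taken of polynomial size.

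Lemma~\ref{lem:rules}(ii) with $r=r_2$ replaces $\BB_w$ by $\sum_\mu\langle f,s_\mu\rangle\BB_{u\,g(\mu,r_2)}$. The boxes of a horizontal strip have distinct contents. So, in the row of $e_i$, Lemma~\ref{lem:rules}(i) acts on the shape by $1+z_{e_i}\partial_{\gamma_i}$. After these $K$ rows we have
\[
\sum_A\sum_\nu\langle\partial_Af,s_\nu\rangle\,\BB_{u\,g(\nu,r_1)}\prod_{i\in A}z_{e_i}.
\]
Each $u\,g(\nu,r_1)$ is itself a product of Grassmannian permutations with disjoint supports. Lemma~\ref{lem:rules}(ii), with trivial first factor and $r=r_0$, replaces $\BB_{u\,g(\nu,r_1)}$ by $\sum_\theta\langle hs_\nu,s_\theta\rangle\BB_{g(\theta,r_0)}$.

Put $Q_\theta=\BB_{g(\theta,r_0)}|_\lambda$. By Lemma~\ref{lem:rules}(i), the terms of $\BB_{g(\theta,r_0)}$ correspond to tableaux $T$ of shape $\theta$, the box $(i,j)$ giving the cell $(T(i,j),T(i,j)+j-i)$. This cell is weakly southeast of $(i,j)$. Hence $Q_\theta=0$ unless $\theta\subseteq\lambda$. For $\theta=\lambda$, only the tableau $T(i,j)=i$ survives.
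\end{proof}

We will describe a partition $\mu$ with at most $k$ rows by $k$ \mydef{particles} at the distinct positions $\mu_i-i$, for $i\in[k]$. The operator $\partial_\gamma$ moves a particle from $\gamma$ to $\gamma-1$. It gives $0$ unless $\gamma$ is occupied and $\gamma-1$ is vacant. Since $\gamma>0$, it never changes $\len(\mu)$.

\section{The main result}

\subsection{Factors of tripartite systems}

\begin{defn}
A \mydef{tripartite system} consists of three disjoint classes of \mydef{nodes}, a list of $N\geq1$ \mydef{triples}, each containing one node from each class, and an integer \mydef{demand} $\delta(v)$ for each node $v$. We require $0\leq\delta(v)\leq\deg(v)$, where $\deg(v)$ counts the triples containing $v$, and we require the three classes to have the same total demand. One node of the first class is called the \mydef{root}. A \mydef{factor} is a set of triples containing each node $v$ exactly $\delta(v)$ times.
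\end{defn}

\begin{theorem}\label{thm:factors}
Given a tripartite system, let $E$ be the set of triples containing the root. One can construct in polynomial time a permutation $w$, a set of cells $C$, and an identification of $E$ with a set of cells disjoint from $C$, such that
\[
\BB_w|_{C\cup E}=z^C\sum_{S\text{ a factor}}z^{S\cap E}.
\]
The permutation $w$ is a product of three Grassmannian permutations with disjoint supports.
\end{theorem}

In the proof, each triple is assigned two particles. One of the two must cross a fixed interval, and which one does so records whether the triple is chosen.

\begin{proof}
Name the nodes $0,2,4,\ldots,M$, beginning with the root and listing the classes in order. Triple $t\in[N]$ is then $(a_t,b_t,c_t)$ with $a_t<b_t<c_t$. Put
\[
d=\delta(0),\qquad L_t=c_t-a_t-1,\qquad k_t=3M(N+1-t).
\]
Define partitions $\rho\subseteq\lambda$ with $2N$ rows by the following particle positions:
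\[
\begin{array}{c|cc}
&\rho&\lambda\\ \hline
\text{row }2t-1&k_t-b_t&k_t+a_t+1\\
\text{row }2t&k_t-c_t&k_t-L_t+b_t
\end{array}
\]
Rows $2t-1$ and $2t$ of $\lambda/\rho$ both have length $a_t+b_t+1$.

Next define partitions $\alpha$ and $\beta^\circ$. For nodes $a$, $b$, and $c$ in the first, second, and third class, respectively, the table gives the number of parts of each size:
\[
\begin{array}{c|cccc}
&a&b&b+1&c\\ \hline
\alpha&\deg(a)-\delta(a)&\deg(b)-\delta(b)&\delta(b)&\delta(c)\\
\beta^\circ&\delta(a)&\delta(b)&\deg(b)-\delta(b)&\deg(c)-\delta(c)
\end{array}
\]
Each has exactly $2N$ parts, counting the listed zeros. Let $\beta$ be obtained from $\beta^\circ$ by changing its $d$ zeros to ones. Its other parts are at least $2$. For $q=1,2$, we have
\begin{equation}\label{eq:powersums}
\sum_i(\alpha_i^q+\beta_i^q)=d+\sum_t\bigl(a_t^q+b_t^q+(b_t+1)^q+c_t^q\bigr).
\end{equation}

The sequence $\gamma$ lists, for each $t$ in turn, the \emph{required} moves $k_t,k_t-1,\ldots,k_t-L_t+1$, followed by the \emph{optional} move $k_t+1$ if $t\in E$. Apply Proposition~\ref{prop:transfer} with $f=s_\rho s_\alpha$ and $h=s_\beta$. Let $C$ consist of $\lambda$ and the cells of the required moves, and identify each $t\in E$ with the cell of its optional move.

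A contribution to \eqref{eq:transfer} consists of a set of moves $A$ and partitions $\mu$, $\nu$, and $\theta\subseteq\lambda$ with
\[
\langle s_\rho s_\alpha,s_\mu\rangle\neq0,\qquad \partial_As_\mu=s_\nu,\qquad \langle s_\nu s_\beta,s_\theta\rangle\neq0.
\]
Its coefficient is the product of these two Littlewood--Richardson coefficients. Note that $\len(\mu)=\len(\nu)\leq 2N$. By Lemma~\ref{lem:dominance}, the rows of $\mu/\rho$ have length at most $M$. Hence the particles in rows $2t-1$ and $2t$ of $\mu$ lie in $[k_t-M,k_t+M]$. These intervals are disjoint, and the moves for $t$ stay inside the $t$th interval. So the moves for $t$ affect only these two particles, which we call the upper and lower particles of $t$.

\medskip\noindent\emph{Step 1: $\theta=\lambda$, and $A$ consists of all required moves and exactly $d$ optional moves.}
By \eqref{eq:powersums} with $q=1$,
\[
\#A=|\rho|+|\alpha|+|\beta|-|\theta|=\sum_tL_t+d+\bigl(|\lambda|-|\theta|\bigr).
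\]
It therefore suffices to show that $A$ contains at most $d$ optional moves. If it contains the optional move for $t$, then the upper particle of $t$ ends at a position at least $k_t$. Row $2t-1$ of $\theta/\nu$ then has length at most $1$. By Lemma~\ref{lem:dominance}, any $d+1$ of the $2N$ rows of $\theta/\nu$ have total length at least the sum of the $d+1$ smallest parts of $\beta$, which is at least $d+2$. So at most $d$ of these rows have length at most $1$.

\medskip\noindent\emph{Step 2: each triple is in one of two states.}
Fix $t$ and suppress it from the notation. Since all required moves are made, a single particle travels from $k$ to $k-L$, and the other lies outside $[k-L,k]$. Call $t$ \emph{off} if the upper particle travels. The lower one is then at $k-L-1-j$ for some $j\geq0$. Call $t$ \emph{on} if the lower particle travels. The upper one then starts at $k+1+j$ for some $j\geq0$. Without the optional move, the lengths of rows $2t-1$ and $2t$ are as follows:
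\[
\begin{array}{c|cc}
&\mu/\rho&\lambda/\nu\\ \hline
\text{off}&(b,\ a-j)&(c,\ b+1+j)\\
\text{on}&(b+1+j,\ c)&(a-j,\ b)
\end{array}
\]
The optional move is possible only when $a=0$, the triple is on, and $j=0$. It changes the entry $a-j=0$ to $1$.

\medskip\noindent\emph{Step 3: the triples that are on form a factor.}
In either state, the squares of the four lengths in the table sum to
\[
a^2+b^2+(b+1)^2+c^2+2j(b+1-a+j).
\]
Each of the $d$ optional moves adds $1$. By \eqref{eq:powersums} with $q=2$, the squares of all row lengths of $\mu/\rho$ and $\lambda/\nu$ therefore sum to at least $\sum_i(\alpha_i^2+\beta_i^2)$, with equality only if every $j$ is $0$. On the other hand, the sum of the squares of the parts is strictly increasing in dominance order. Lemma~\ref{lem:dominance} now forces every $j$ to be $0$ and the row lengths of $\mu/\rho$ to form $\alpha$.

Let $S$ be the set of triples that are on. Since nodes are distinct even numbers, we may compare the number of parts of each size in $\mu/\rho$ with the definition of $\alpha$. This shows that $S$ is a factor. In particular, $\#(S\cap E)=d$, so the optional moves in $A$ are exactly those for $S\cap E$.

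Thus a contribution is determined by a factor $S$. Conversely, given a factor $S$, turn on the triples in $S$, take every $j=0$, and make the required moves together with the optional moves for $S\cap E$. The row lengths of $\mu/\rho$ and $\lambda/\nu$ form $\alpha$ and $\beta$, so both coefficients equal $1$ by Lemma~\ref{lem:dominance}. The resulting term of \eqref{eq:transfer} is $z^Cz^{S\cap E}$.
\end{proof}

\begin{example}
Take the single triple $(0,2,4)$ with all demands equal to $1$. Then $\rho=(11,10)$, $\alpha=(4,3)$, $\beta=(2,1)$, $\lambda=(14,13)$, and $\gamma=(12,11,10,13)$. The two-row terms of $s_\rho s_\alpha$ are $s_{(15,13)}$ and $s_{(14,14)}$. No sequence of these moves brings the first shape inside $\lambda$. For the second, the four moves give $\nu=(13,11)$, and $\langle s_\nu s_\beta,s_\lambda\rangle=1$.
\end{example}

\subsection{Southeast corners of permutations}

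Say that $v\in S_k$ is a \mydef{corner pattern} of $w\in S_n$ if, for some rectangle $Q=[a+1,n]\times[b+1,n]$, the points $(i,w(i))$ lying in $Q$ are $k$ in number and form the pattern $v$.

\begin{lemma}\label{lem:corner}
In this situation, let $I$ and $J$ be the sets of rows and columns of these $k$ points, and let $C=D(w)\setminus Q$. Then
\[
\BB_w|_{C\cup(I\times J)}=z^C\,\BB_v(Z_{I,J}).
\]
Consequently, every weighted complex that occurs in $v$ occurs in $w$.
\end{lemma}

\begin{proof}
For $y\in S_k$, let $\widehat y$ agree with $w$ outside $I$ and have pattern $y$ on $I\times J$. From the definition of the Rothe diagram, $D(\widehat y)$ is the union of $C$ and the copy of $D(y)$ in $I\times J$. We prove the formula for every pair $(\widehat y,y)$ by induction on $H(y)$.

Let $w^\circ=\widehat{\id}$, so that $D(w^\circ)=C$. Droops keep the blank tiles outside $Q$ and strictly decrease the sum of their coordinates. So exactly one element of $\bpd(w^\circ)$ has its blank tiles in $C\cup(I\times J)$, and it contributes $z^C$.

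If $y\neq\id$, choose a lower outside corner of $D(y)$. Its copy in $I\times J$ is a lower outside corner of $D(\widehat y)$, say in row $r$. Apply Lemma~\ref{lem:transition} to both permutations. The first terms involve some $y'$ and $\widehat{y'}$. The terms $\widehat{y'}t_{i,r}$ with $i\in I$ correspond to the remaining terms for $y$, because the condition to be a Bruhat cover involves only points in a subrectangle of $Q$. It remains to show that the terms $u=\widehat{y'}t_{i,r}$ with $i\notin I$ restrict to zero.

For such $u$, the cell $(i,j)=(i,w(i))$ lies outside $Q$. We have $\rk_u\leq\rk_{w^\circ}$ everywhere, with strict inequality at $(i,j)$. Let $R'$ be the polynomial ring in the variables outside $Q$. Since $I_{w^\circ}$ has generators in $R'$, the prime $I_{w^\circ}\cap R'$ has height $\#C$. The ideal $I_u\cap R'$ contains it strictly, as witnessed by a minor of $Z_{[i],[j]}$. So, for a diagonal term order $\sigma$, the ideal $\init_\sigma(I_u\cap R')$ has height greater than $\#C$. If $\mathcal B\in\bpd(u)$, then $I_{D(\mathcal B)}$ contains this monomial ideal by Proposition~\ref{prop:allorders}. Hence $\#(D(\mathcal B)\setminus Q)>\#C$, as required.

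The formula says that $\Delta_v$ is a link in $\Delta_w$, and a link in a link is a link.
\end{proof}

\begin{lemma}\label{lem:random}
Each $v\in S_k$ is a corner pattern of almost every permutation.
\end{lemma}

\begin{proof}
Fix $m$, and choose $w\in S_n$ uniformly. Put $a_0=0$, and for $s\in[m]$ put $a_s=\lfloor n^{s/(m+1)}\rfloor$ and $b_s=\lfloor n/a_s\rfloor$. Let $Q_s$ be the intersection of the last $a_s$ rows and the last $b_s$ columns. The points of $w$ in $Q_1,\ldots,Q_{s-1}$ are determined by the last $a_{s-1}$ values of $w$. The probability that one of these values lies in the last $b_s$ columns is at most $a_{s-1}b_s/n$, which tends to $0$.

Condition on any last $a_{s-1}$ values for which this does not happen. The number of points in $Q_s$ is then hypergeometric, with $a_s-a_{s-1}$ draws from $n-a_{s-1}$ columns of which $b_s$ are marked. It converges in distribution to a Poisson variable of mean $1$. Given the number of points, their pattern is uniform. Hence the conditional probability that $Q_s$ exhibits $v$ tends to $\eta=\exp(-1)/(k!)^2$. The probability that no $Q_s$ exhibits $v$ thus has limit superior at most $(1-\eta)^m$, and $m$ was arbitrary.
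\end{proof}

\subsection{Proof of main result}

Let $E$ be a finite set properly containing the vertex set of $\Gamma$. The sets $E\setminus F$, for $F$ a facet, have a common size $d\geq1$. List them as $D_1,\ldots,D_m$, repeating each according to its weight. By \eqref{eq:link}, we want to realize the polynomial $\sum_jz^{D_j}$.

\begin{proof}[Proof of (1) and (2)]
We use the cyclic gadget familiar from the NP-completeness of three-dimensional matching \cite{GJ79}. Write $D_j=\{v_{j,i}:i\in\ZZ/d\}$. Take as the three classes
\[
\{o\}\cup\{l_{j,i}\},\qquad E\cup\{\ast\},\qquad\{o'\}\cup\{r_{j,i}\},
\]
where $j\in[m]$ and $i\in\ZZ/d$, and let $o$ be the root. The triples are $(o,v,o')$ for $v\in E$, together with
\[
P_{j,i}=(l_{j,i},\ast,r_{j,i})\qquad\text{and}\qquad P'_{j,i}=(l_{j,i},v_{j,i},r_{j,i+1}).
\]
Give $o$, $\ast$, and $o'$ demand $d$. Give each $l_{j,i}$ and $r_{j,i}$ demand $1$, and give $v\in E$ demand $\#\{j:v\in D_j\}$. Each class has total demand $d+md$.

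The demands at $l_{j,i}$ and $r_{j,i}$ force a factor to contain, for each $j$, either all of the $P_{j,i}$ and none of the $P'_{j,i}$, or the reverse. The demand at $\ast$ forces the first alternative for exactly one $j$. The demand at $v$ then says that $(o,v,o')$ is used exactly when $v\in D_j$. So there is one factor for each $j$, and its triples through the root correspond to $D_j$.

Theorem~\ref{thm:factors} now gives \eqref{eq:link}. A product of three nonidentity Grassmannian permutations with disjoint supports avoids $321$ and has three descents. This proves (1). Part (2) follows by Lemmas~\ref{lem:corner} and~\ref{lem:random}.
\end{proof}

\begin{proof}[Proof of (3)]
Take $E=[e]$, and let $\mathcal N$ be the family of $d$-subsets of $E$ that are not among the $D_j$. For $v\in E$ and $D\subseteq E$, put
\[
P=2^{e+2},\qquad p_v=P+2^v,\qquad q_D=2^{e+1}-\sum_{v\in D}2^v.
\]
The $p_v$ and $q_D$ are distinct positive even integers. Let $\gamma$ list the $q_D$ for $D\in\mathcal N$ and the $p_v$ for $v\in E$. Let $k=\#\mathcal N+d+1$, and let $\lambda$ have its $k$ particles at
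\[
2P+d,\ \ldots,\ 2P+1\qquad\text{and}\qquad P-1,\ \ldots,\ P-1-\#\mathcal N.
\]
For a $d$-subset $D\notin\mathcal N$, let $\mu^D$ have its $k$ particles at $q_D$, at the $p_v$ for $v\in D$, and at the $q_{D'}$ for $D'\in\mathcal N$. All the $\mu^D$ lie in $\lambda$ and have the same size $N$. Apply Proposition~\ref{prop:transfer} with $f=s_{(1)}^N$ and $h=s_{(1)}^{N'}$, where $N'=|\lambda|-N+k-1$. The resulting $w$ is a product of commuting simple reflections, so $I_w$ is a complete intersection of leading principal minors.

In any contribution $(\mu,A,\nu,\theta)$ to \eqref{eq:transfer}, we have $\len(\mu)\leq k$ and $\#A=k-1+|\lambda|-|\theta|$. By parity, different moves use different particles. A particle moved from some $p_v$ ends above $P$, and $\nu\subseteq\lambda$ has at most $d$ such particles. Hence $\theta=\lambda$, and $A$ consists of all the $q_{D'}$ with $D'\in\mathcal N$ and the $p_v$ for $v$ in some $d$-subset $D$. This locates $k-1$ particles of $\mu$. Since $|\mu|=N$, the last one is at $q_D$. Particles have distinct positions, so $D\notin\mathcal N$. Conversely, each $\mu^D$ with $D\notin\mathcal N$ contributes with a positive coefficient. This gives \eqref{eq:link} with some positive weights.
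\end{proof}

\section{Consequences for embedded primes and Gr\"obner bases}\label{sec:consequences}

\subsection{Embedded primes}

For a face $G$ of an initial complex, let $P_G$ be the prime generated by the variables outside $G$. The following lemma detects embedded primes from the initial complex alone. The use of Grothendieck's connectedness theorem on the family \eqref{eq:family} follows the approach of Huneke and Taylor and of Varbaro to the theorem of \cite{KS95}; see \cite{Var09}.

\begin{lemma}\label{lem:embedded}
Let $I\subseteq R$ be a homogeneous prime with $R/I$ normal. Let $\sigma$ be a term order, and let $G$ be a face of the initial complex.
\begin{enumerate}
\item[(i)] If the link of $G$ is disconnected and has positive dimension, then $P_G$ is an embedded prime of $\init_\sigma(I)$.
\item[(ii)] If $G$ lies in only one facet and that facet has weight $1$, then $(R/\init_\sigma(I))_{P_G}$ is reduced.
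\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\omega$ with $\init_\omega(I)=\init_\sigma(I)$, and let $A$ be the localization at $P_G+(t)$ of the ring $\mathcal A$ in \eqref{eq:family}. Then $A$ is an excellent local domain, $A[t^{-1}]$ is normal, and $A/tA=(R/\init_\sigma(I))_{P_G}$.

(i) The ring $A/tA$ has dimension at least $2$ and has disconnected punctured spectrum. The punctured spectrum of $\widehat A/t\widehat A$ is therefore a disjoint union of nonempty closed sets $U_1$ and $U_2$. By excellence, the completion $\widehat A$ is equidimensional of dimension at least $3$, and $\widehat A[t^{-1}]$ is normal.

Let $Y$ be an irreducible component of $\operatorname{Spec}\widehat A$. Grothendieck's connectedness theorem \cite[Expos\'e~XIII, Th\'eor\`eme~2.1]{SGA2} says that a hypersurface in the spectrum of a complete local domain of dimension at least $3$ stays connected when the closed point is removed. Thus $Y$ meets exactly one of $U_1$ and $U_2$. Both cases occur.

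Two components of different types cannot meet at a nonclosed point with $t=0$, since $U_1\cap U_2=\emptyset$. They cannot meet where $t\neq0$, by normality. So the punctured spectrum of $\widehat A$ is disconnected, and $\operatorname{depth}A\leq1$ by Hartshorne's theorem \cite{Har62}. Hence $\operatorname{depth}A/tA=0$, and $P_G$ is associated. It is not minimal, because $G$ is not a facet.

(ii) The ideal $tA$ has a unique minimal prime $\mathfrak p$, the element $t$ generates $\mathfrak pA_{\mathfrak p}$, and $A/\mathfrak p$ is normal. Under these hypotheses, Hironaka's lemma \cite[Lemma~III.9.12]{Har77} gives $tA=\mathfrak p$.
\end{proof}

\begin{corollary}\label{cor:embedded}
Fix an integer $e\geq2$ and a finite simplicial complex $\Sigma$, not necessarily pure. For almost every $w$, the following hold over every field and for every diagonal term order $\sigma$.
\begin{enumerate}
\item[(i)] $\init_\sigma(I_w)$ has an embedded prime of height $\ell(w)+e$.
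\item[(ii)] There are a face $G_0$ of $\Delta_w$ and a copy of $\Sigma$ in its link with the following property. For $G$ in the link, $R/\init_\sigma(I_w)$ is nonreduced at $P_{G_0\cup G}$ if and only if $G\in\Sigma$. Each facet $G$ of $\Sigma$ gives an embedded prime $P_{G_0\cup G}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply the Main Theorem and Lemma~\ref{lem:embedded}(i) to the disjoint union of two simplices with $e$ vertices each.

For (ii), choose $N$ with $N\geq\#G+2$ for all $G\in\Sigma$. For each facet $G$ of $\Sigma$, take disjoint sets $A_G$ and $B_G$ of $N-\#G$ new vertices each. Let $\Gamma$ have facets $G\cup A_G$ and $G\cup B_G$, all of weight $1$, and apply the Main Theorem. The link of such a $G$ in $\Gamma$ consists of two disjoint simplices of positive dimension. So $G$ gives an embedded prime, and the scheme is nonreduced along the whole corresponding subspace. A face of $\Gamma$ outside $\Sigma$ contains a new vertex and therefore lies in only one facet. Lemma~\ref{lem:embedded}(ii) applies to it.
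\end{proof}

\subsection{Gr\"obner bases}

Under an anti-diagonal term order, $I_D$ is an associated prime of the initial ideal exactly when $D$ is a reduced pipe dream for $w$, and this is easy to test.

\begin{corollary}\label{cor:NP}
Fix a field and, for each $n$, any diagonal term order $\sigma$. Given $w\in S_n$ and $D\subseteq[n]\times[n]$, it is
\begin{enumerate}
\item[(i)] NP-complete to decide whether $I_D$ is a minimal prime of $\init_\sigma(I_w)$, and
\item[(ii)] NP-hard to decide whether $I_D$ is an embedded prime of $\init_\sigma(I_w)$.
\end{enumerate}
\end{corollary}

\begin{proof}
A bumpless pipe dream with blank set $D$ is a certificate for (i). We reduce from three-dimensional matching \cite{GJ79}. We may assume that every node of an instance lies in some triple. The instance is then a tripartite system with all demands equal to $1$, except that it has no root. Let $m$ be its number of factors.

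For (i), add an isolated root of demand $0$. Theorem~\ref{thm:factors} gives $\BB_w|_C=mz^C$, so $I_C$ is a minimal prime exactly when $m>0$.

For (ii), take the disjoint union of the instance with the system built for two disjoint edges in the proof of the Main Theorem. Now
\[
\BB_w|_{C\cup E}=m\,z^C(z_{e_1}z_{e_2}+z_{e_3}z_{e_4}),\qquad E=\{e_1,e_2,e_3,e_4\},
\]
after moving into $C$ the cells that are not vertices. If $m>0$, then $I_{C\cup E}$ is embedded by Lemma~\ref{lem:embedded}(i). If $m=0$, it does not contain $\init_\sigma(I_w)$.
\end{proof}

\begin{proposition}\label{prop:exponential}
Let $m\geq1$, and let $w=\prod_{i=1}^{m+2}t_{5i,5i+1}\in S_{5m+11}$, so that $I_w$ is a complete intersection of $m+2$ leading principal minors. Every Gr\"obner basis of $I_w$, for every diagonal term order, has at least $2^m$ elements.
\end{proposition}

By \cite[Theorem~B]{KM05}, the $m+2$ minors themselves form an anti-diagonal Gr\"obner basis.

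\begin{proof}
For $i\in[m]$, let $e_i^{\pm}=(5i-1,\,5i-1\pm1)$. For $\epsilon\in\{+,-\}^m$, put
\[
D_\epsilon=\{(1,1)\}\cup\{e_i^{\epsilon_i}:i\in[m]\}.
\]
We claim that, for each $j\in[m]$, the set $D_\epsilon\cup\{e_j^{-\epsilon_j}\}$ is the blank set of an element of $\bpd(w)$.

Note that $t_{5i,5i+1}=g((1),5i)$. For $i=m,m-1,\ldots,1$, apply Lemma~\ref{lem:rules}(ii) and then Lemma~\ref{lem:rules}(i), with $r=5i-1$ and $u=\prod_{h<i}t_{5h,5h+1}\in S_{5i-4}$. All coefficients are nonnegative, so it suffices to follow one term. For $i\geq j$, select the shape $(2,1)$ in part (ii). If $i>j$, delete its box of content $\epsilon_i1$. If $i=j$, delete both corners, leaving $(1)$. For $i<j$, add a box of content $\epsilon_i1$ to $(1)$ and then delete it. These shapes have at most two rows, so the hypotheses of the lemma hold at each stage. We end with $\BB_{g((1),3)}$, which contains $z_{1,1}$. This proves the claim.

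Since $\#D_\epsilon<\ell(w)$, some element of the Gr\"obner basis has its leading monomial outside $I_{D_\epsilon}$. By the claim, that monomial is divisible by the variable at $e_j^{-\epsilon_j}$ for every $j$. It is not divisible by the variable at any $e_j^{\epsilon_j}$, so it determines $\epsilon$.
\end{proof}

\section{Further inquiry}

By Lemmas~\ref{lem:corner} and~\ref{lem:embedded}, certain corner patterns force embedded primes under every diagonal term order. The patterns produced above are far from the smallest possible, and our arguments do not show that such patterns account for all embedded primes.

\begin{problem}
If $\init_\sigma(I_w)$ has an embedded prime for one diagonal term order, must it have one for all of them? Is either property characterized by finitely many classical patterns?
\end{problem}

The first of these questions was raised in \cite[Section~7]{KW}, as was the next. Corollary~\ref{cor:embedded} shows that the local version of the next question has a negative answer, since the complexes used in its proof have all weights equal to $1$.

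\begin{problem}
If all coefficients of $\BB_w$ are $0$ or $1$, are the diagonal initial ideals of $I_w$ radical?
\end{problem}

Finally, the Main Theorem prescribes the multiplicities of the components but not their scheme structures.

\begin{problem}
Is every primary monomial ideal, after adjoining further variables as generators, a minimal primary component of some diagonal initial ideal of some $I_w$?
\end{problem}

\begin{thebibliography}{KMY09}

\bibitem[Eis95]{Eis95} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem[Ful92]{Ful92} W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. \textbf{65} (1992), 381--420.

\bibitem[GJ79]{GJ79} M.~R. Garey and D.~S. Johnson, \emph{Computers and intractability}, Freeman, 1979.

\bibitem[Gro68]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

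\bibitem[HPW22]{HPW} Z.~Hamaker, O.~Pechenik, and A.~Weigandt, \emph{Gr\"obner geometry of Schubert polynomials through ice}, Adv. Math. \textbf{398} (2022), 108228.

\bibitem[Har62]{Har62} R.~Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962), 497--508.

\bibitem[Har77]{Har77} R.~Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. 52, Springer, 1977.

\bibitem[KS95]{KS95} M.~Kalkbrener and B.~Sturmfels, \emph{Initial complexes of prime ideals}, Adv. Math. \textbf{116} (1995), 365--376.

\bibitem[Kle23]{Kle} P.~Klein, \emph{Diagonal degenerations of matrix Schubert varieties}, Algebr. Comb. \textbf{6} (2023), 1073--1094.

\bibitem[KW21]{KW} P.~Klein and A.~Weigandt, \emph{Bumpless pipe dreams encode Gr\"obner geometry of Schubert polynomials}, arXiv:2108.08370.

\bibitem[KM04]{KM04} A.~Knutson and E.~Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math. \textbf{184} (2004), 161--176.

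\bibitem[KM05]{KM05} A.~Knutson and E.~Miller, \emph{Gr\"obner geometry of Schubert polynomials}, Ann. of Math. (2) \textbf{161} (2005), 1245--1318.

\bibitem[KMY09]{KMY09} A.~Knutson, E.~Miller, and A.~Yong, \emph{Gr\"obner geometry of vertex decompositions and of flagged tableaux}, J. Reine Angew. Math. \textbf{630} (2009), 1--31.

\bibitem[LLS21]{LLS21} T.~Lam, S.~J. Lee, and M.~Shimozono, \emph{Back stable Schubert calculus}, Compos. Math. \textbf{157} (2021), 883--962.

\bibitem[LS85]{LS85} A.~Lascoux and M.-P. Sch\"utzenberger, \emph{Schubert polynomials and the Littlewood--Richardson rule}, Lett. Math. Phys. \textbf{10} (1985), 111--124.

\bibitem[McN08]{McN08} P.~R.~W. McNamara, \emph{Necessary conditions for Schur-positivity}, J. Algebraic Combin. \textbf{28} (2008), 495--507.

\bibitem[RR85]{RR85} S.~Ramanan and A.~Ramanathan, \emph{Projective normality of flag varieties and Schubert varieties}, Invent. Math. \textbf{79} (1985), 217--224.

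\bibitem[Ric92]{Ric92} R.~W. Richardson, \emph{Intersections of double cosets in algebraic groups}, Indag. Math. (N.S.) \textbf{3} (1992), 69--77.

\bibitem[Stu96]{Stu96} B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, Univ. Lecture Ser. 8, Amer. Math. Soc., 1996.

\bibitem[Vak06]{Vak06} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\bibitem[Var09]{Var09} M.~Varbaro, \emph{Gr\"obner deformations, connectedness and cohomological dimension}, J. Algebra \textbf{322} (2009), 2492--2507.

\bibitem[Wei21]{Wei21} A.~Weigandt, \emph{Bumpless pipe dreams and alternating sign matrices}, J. Combin. Theory Ser. A \textbf{182} (2021), 105470.

\end{thebibliography}

\end{document}
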